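# Minimum Spreading of Wave Packets on a Lattice with Arbitrary Impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wave packet launched at the band center of a clean tight-binding chain keeps its width $w$ over a distance of order $w^3$. We prove that no choice of on-site energies and nearest neighbor hoppings improves this law for a packet moving with a given smooth velocity profile, and we find the exact constant. For uniform motion the largest distance is asymptotically $2\Theta^{-3/2}w^3$, where $\Theta\approx0.57$ is the lowest energy of Montgomery's quartic oscillator. The clean chain attains it. A varying velocity gains at most a factor $3\sqrt3/2$, which is approached by semicircular hopping profiles. No periodicity, smoothness or weakness of the impurities is assumed.

## I. INTRODUCTION

The band of a tight-binding chain has an inflection point, where the group velocity dispersion vanishes. Kim, Covaci and Marsiglio [1] showed that a Gaussian packet prepared there travels like a soliton, and estimated that this lasts for a distance of the order of its width cubed. The same scale governs wave packet encodings in uniform spin chains [2]. Optimal encodings [3] and the exact broadening in the clean chain [4] have also been studied.

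One might hope to do better by design. Impurity clusters can be transparent while shifting the phase of a packet [1]. Modified end bonds can cancel the cubic dispersion in end-to-end transfer [5], and graded hoppings make such transfer perfect [6]. Can a suitable chain also keep a packet narrower along the way?

The closest rigorous result is due to Damanik, Fillman and Young [7]. They proved that the second and third derivatives of a band of a periodic chain never vanish together. A quantitative version appears in Ref. [8]. These results rely on Bloch theory, and do not cover an aperiodic chain designed anew for each distance.

In this work we determine the asymptotically smallest width over all nearest neighbor chains and all initial states. As in Ref. [7], the obstruction comes from the classical fact that a Herglotz function has a nonnegative third derivative where it is real. Here the function is built from a transmission amplitude, and the transparency of the chain is deduced from the motion of the packet.

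Section II states the result and constructs the optimal packets. Section III extracts stationary states from an arbitrary traveling packet, and Sec. IV shows that they suffer almost no reflection. Section V bounds their phase shift, and Sec. VI turns this into a bound on the width. We conclude in Sec. VII.

## II. WAVE PACKET TRANSPORT

Consider the Hamiltonian

$$(H\psi)_n=-a_n\psi_{n+1}-a_{n-1}\psi_{n-1}+U_n\psi_n ,\tag{1}$$

where $a_n$ and $U_n$ are arbitrary bounded real sequences. Their bounds may depend on the distance $L$ to be traveled. Finite chains are included, and complex hoppings reduce to Eq. (1) by a gauge transformation.

The motion is specified by a smooth positive function $s(y)$, the inverse velocity at the position $yL$. We extend $s$ from $[0,1]$ to a smooth positive function that is constant for large $|y|$, and set

$$\tau(y)=\int_0^y s,\qquad b(y)=\int_0^y s^3,\qquad \tau_n=L\tau(n/L),\qquad \ell=L^{1/3}.\tag{2}$$

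The trajectory $x(t)$ solves $t=L\tau(x/L)$, and reaches $L$ at $T=L\tau(1)$. Uniform motion corresponds to $s=1$. With $X$ the position operator, the width of a normalized packet is

$$w(t)^2=\|(X-x(t))\psi(t)\|^2=(\Delta X)^2+(\langle X\rangle-x(t))^2 .\tag{3}$$

Let $w_s(L)$ be the infimum of $\max_{0\le t\le T}w(t)$ over all chains and all initial states.

For a real normalized function $g$ and a real number $\alpha$, put

$$P=\int g'^2\,d\omega,\qquad Q=\int(\omega^2/2-\alpha)^2g^2\,d\omega,\qquad \Theta=\inf_{g,\alpha}(P+Q).\tag{4}$$

This is Montgomery's problem [9], for which $\Theta\approx0.57$ [10]. Dilating $g$ and $\alpha$ maps $(P,Q)$ to $(\lambda^2P,\lambda^{-4}Q)$. Therefore

$$\inf P^2Q=\tfrac{4}{27}\Theta^3,\qquad \inf(P+VQ)=\Theta V^{1/3}\quad(V>0).\tag{5}$$

Let $\mathcal P$ be the set of polynomials $p(\beta)=P+Q(\beta-\beta_0)^2$ with $\beta_0$ real, $P,Q>0$ and $P^2Q\ge4\Theta^3/27$.

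**Theorem.** *For every smooth positive profile $s$,*

$$\lim_{L\to\infty}\frac{w_s(L)^2}{L^{2/3}}=c(s):=\inf_{p\in\mathcal P}\ \max_{0\le y\le1}\frac{p(b(y))}{s(y)^2}.\tag{6}$$

*The limit is attained asymptotically by chains with $U_n=0$ and slowly varying hopping, and for $s=1$ by clean chains. Moreover,*

$$c(1)=2^{-2/3}\Theta,\qquad \inf_s c(s)=\Theta/3 .\tag{7}$$

The largest distance at width $w$ is thus asymptotically $2\Theta^{-3/2}w^3\approx4.6\,w^3$ for uniform motion. Its supremum over profiles is $3\sqrt3\,\Theta^{-3/2}w^3\approx12\,w^3$. A Gaussian $g$ gives at best $P^2Q=1/32$, which replaces $\Theta$ by $3\cdot2^{-7/3}\approx0.595$. The packet of Ref. [1], with the best width and focus, is therefore within about 2% of the narrowest uniformly moving packet in any chain.

We first derive Eq. (7) from Eq. (6). For $s=1$ the best choice is $\beta_0=1/2$, and Eq. (5) applies with $V=1/4$. For general $s$, suppose $p(b(y))\le c\,s(y)^2$ on $[0,1]$. Then

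$$1=\int s^{-3}\,db\le c^{3/2}\int_{-\infty}^{\infty}p(\beta)^{-3/2}d\beta=\frac{2c^{3/2}}{P\sqrt Q}\le\Big(\frac{3c}{\Theta}\Big)^{3/2},$$

so $c(s)\ge\Theta/3$. Conversely, take $s^{-2}=1-\kappa^2(2y-1)^2$ with $0<\kappa<1$. Then $b(y)-b(\frac12)=(y-\frac12)s(y)$. The choice $\beta_0=b(\frac12)$, $Q=4\kappa^2P$ gives $p(b)/s^2=P=\Theta\kappa^{-2/3}/3$, which tends to $\Theta/3$ as $\kappa\to1$.

The limiting hopping profile is the semicircle of Ref. [6], for which $H$ and $X$ are essentially two components of a large spin. In that particular chain the scale $L^{1/3}$ is known from planar spin squeezing [11,12].

We now construct packets that attain Eq. (6). Take $g$ smooth and compactly supported, and set

$$\tilde s=s-\alpha s^3/\ell^2,\qquad a_n=\frac1{2\tilde s((n+\frac12)/L)},\qquad U_n=0 .$$

For small $E$ let $k(y,E)=\pi/2+\arcsin(E\tilde s)$ and $A=(\tilde s/\sin k)^{1/2}$. The discrete WKB wave [13] is

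$$Y_n(E)=A(n/L,E)\exp\Big(iL\int_0^{n/L}k\,dy\Big).$$

Expand $(H-E)Y$ in powers of $1/L$. The zeroth order vanishes because $-\cos k/\tilde s=E$. The first order is proportional to $\partial_y(A^2\sin k/\tilde s)=0$. Hence $(H-E)Y$ is the same exponential times an amplitude which, together with its $E$ derivatives, is $O(L^{-2})$. Define

$$\psi_n^{\rm app}(t)=(2\pi\ell)^{-1/2}\int g(\omega)\,e^{-i\beta_0(\omega^3/6-\alpha\omega)-i\omega t/\ell}\,Y_n(\omega/\ell)\,d\omega .$$

At $y=n/L$ the phase of the integrand is

$$\frac{\pi n}2+\frac{\omega(\tau_n-t)}\ell+(b(y)-\beta_0)\Big(\frac{\omega^3}6-\alpha\omega\Big)+O(|y|\ell^{-2}).$$

Repeated integration by parts gives $|\psi^{\rm app}_n|\le C_j\ell^{-1/2}(1+|n-x(t)|/\ell)^{-j}$ for every $j$ and $0\le t\le T$. The residual $(i\partial_t-H)\psi^{\rm app}$ obeys the same bound with an extra factor $L^{-2}$.

Sums over $n$ now become Riemann integrals in $(\tau_n-t)/\ell$. By Plancherel's theorem $\|\psi^{\rm app}\|\to1$ and, uniformly in $y=x(t)/L\in[0,1]$,

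$$\ell^{-2}\|(X-x(t))\psi^{\rm app}\|^2\to\frac{P+Q(b(y)-\beta_0)^2}{s(y)^2}.\tag{8}$$

The exact solution $\psi$ with the same initial state differs from $\psi^{\rm app}$ by $O(1/L)$ in norm. Since $[H,X]$ and $\dot x$ are bounded, $\|(X-x)(\psi-\psi^{\rm app})\|$ grows at a rate $O(1/L)$ and stays $O(1)$. Thus Eq. (8) holds for $\psi$ too. By dilation, every pair with $P^2Q=4\Theta^3/27$ can be approached. This proves the upper bound in Eq. (6).

## III. STATIONARY STATES

From now on the chain is arbitrary. Let $\zeta(y)$ be a continuous positive probability density on $[0,1]$, and let $V$ be the variance of $b(y)$ in this distribution. Suppose that $\max_tw(t)\le w_0\ell$ for a sequence of chains and states with $L\to\infty$. Our goal is

$$w_0^2\int_0^1\zeta s^2\,dy\ge\Theta V^{1/3}.\tag{9}$$

We fix small $\eta,\delta>0$ and pass to subsequences freely. Constants $C$ never depend on $L$ or on the chain.

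We begin by narrowing the energy distribution. Take a smooth real $\gamma$ supported in $|r|<\eta\ell$, with $\int\gamma^2=1$ and $\int\gamma'^2=C(\eta\ell)^{-2}$. Each state

$$\psi^E(t)=(2\pi)^{-1/2}\int\gamma(r)e^{iEr}\psi(t+r)\,dr$$

solves the Schrödinger equation. For $\delta\le x(t)/L\le1-\delta$ and large $L$, Plancherel's theorem gives

$$\int\|\psi^E\|^2dE=1,\qquad \int\|(H-E)\psi^E\|^2dE=\frac C{(\eta\ell)^2},$$

$$\int\|(X-x(t))\psi^E(t)\|^2dE\le(w_0+C\eta)^2\ell^2 .$$

Integrate the third relation with the weight $\zeta s^2$, add $\eta^3\ell^4$ times the second, and compare with the first. For some $E$, after normalizing $\psi^E$, renaming it $\psi$ and shifting $H$ by $E$, we have

$$\int_\delta^{1-\delta}\zeta s^2\,w(L\tau(y))^2dy\le\lambda\ell^2,\qquad \|H\psi\|\le C_\eta/\ell .\tag{10}$$

Here $\lambda=w_0^2\int\zeta s^2+O(\eta)$, uniformly in $\delta$. We use only Eq. (10) below, and constants may now depend on $\eta$ and $\delta$.

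Let $M_n(t)$ be bounded by $C$ and vanish unless $\delta<x(t)/L<1-\delta$. Define the signal at site $n$ by

$$f_n[M](\omega)=(2\pi\ell)^{-1/2}\int M_n(t)\psi_n(t)e^{i\omega(t-\tau_n)/\ell}dt .$$

Since $|t-\tau_n|$ is comparable to $|x(t)-n|$, Plancherel's theorem and Eq. (10) give

$$\sum_n\int(|f_n|^2+|f_n'|^2)\,d\omega\le CL,\qquad \sum_n\sup_\omega|f_n|^2\le CL .\tag{11}$$

The second bound follows from $\sup|f|^2\le2\|f\|_2\|f'\|_2$. The same inequality shows that

$$\sum_n\sup_\omega|f_n[M]|^2\le CL\ell/R\qquad\text{if also }|M_n(t)|\le C|n-x(t)|/R .\tag{12}$$

For smooth real $\theta$ supported in $(\delta,1-\delta)$, set $u_n[\theta]=e^{i\omega\tau_n/\ell}f_n[\theta(x(t)/L)]$. There is a continuous probability density $J$, vanishing at infinity, such that locally uniformly in $\omega$

$$L^{-1}\langle u[\theta_1],u[\theta_2]\rangle\to J(\omega)\int\theta_1\theta_2\,s\,dy .\tag{13}$$

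Indeed, the left side is the spectral measure of $\ell H$ in the state $\psi$, convolved with a kernel of width $\ell^{-2}$ and integral $\int\theta_1\theta_2s\,dy$. By Eq. (10), these spectral measures converge to a probability measure along a subsequence. By Eq. (11), the left side is uniformly bounded and uniformly Hölder continuous. The limit therefore has a Hölder density $J$, and Eq. (13) follows.

Now fix $0\le\theta\le1$ equal to one on $[2\delta,1-2\delta]$. Write $u=u[\theta]$, and let $f_n$ be the corresponding signals. Let $B$ be the block $3\delta\le n/L\le1-3\delta$. Integration by parts and Eqs. (11) and (12), with $R=L$, give

$$(H-\omega/\ell)u=\rho:=-\frac iL\,u[\theta'/s],\qquad \sum_{n\in B}|\rho_n||u_n|\le C/\ell .\tag{14}$$

The current across the bond $(n,n+1)$ is $j_n(u)=2a_n\,{\rm Im}(\bar u_nu_{n+1})$. Uniformly for $n,m,m'\in B$ and bounded $\omega$,

$$j_n(u)\to J(\omega),\qquad \sum_{m<n\le m'}|u_n|^2=J(\omega)(\tau_{m'}-\tau_m)+o(L).\tag{15}$$

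For the first limit, Eq. (14) gives $j_n=(2/L)\,{\rm Re}\langle u,1_{X\le n}u[\theta'/s]\rangle$. By Eq. (12), the second vector may be replaced by $u[1_{y<1/2}\,\theta'/s]$. Equation (13) then gives $2J\int_0^{1/2}\theta\theta'\,dy=J$.

For the second, Eq. (12) allows us to replace $\phi(X/L)u$ by $u[\phi\theta]$ for any smooth $\phi$. We apply Eq. (13) and approximate the indicator of an interval from above and below.

Finally we pass to exact solutions. The Wronskian $[u,v]_n=a_n(u_nv_{n+1}-u_{n+1}v_n)$ satisfies

$$[u,v]_n-[u,v]_{n-1}=(Hu)_nv_n-u_n(Hv)_n,\tag{16}$$

$$|[\bar u,v]_n|^2-|[u,v]_n|^2=j_n(u)\,j_n(v),\tag{17}$$

$$i\,j_n(u)\,v_k=[\bar u,v]_nu_k-[u,v]_n\bar u_k\qquad(k=n,n+1).\tag{18}$$

Let $I$ be a compact interval on which $J>0$. For $\omega\in I$ the currents in $B$ are bounded below, so $a_n\neq0$ there. Let $v$ solve $Hv=(\omega/\ell)v$ in $B$ and agree with $u$ on the first two sites.

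By Eq. (16), $[\bar u,v]_n$ and $[u,v]_n$ change by at most $|\rho_n||v_n|$ per site. Let $\kappa$ be the largest deviation of either from its initial value. Equation (18) gives $|v_n|\le C(1+\kappa)|u_n|$. Then Eq. (14) gives $\kappa\le C(1+\kappa)/\ell$, so $\kappa=O(1/\ell)$. Using Eq. (18) again, $v_n=(1+o(1))u_n$.

Normalizing $v$ to unit current, we obtain exact solutions, continuous in $\omega$, with

$$Y_n(\omega)=(1+o(1))\,e^{i\omega\tau_n/\ell}f_n(\omega)/\sqrt{J(\omega)}\tag{19}$$

uniformly on $B\times I$.

## IV. ABSENCE OF REFLECTION

To compare two energies, define

$$K_n(\omega_1,\omega_2)=-i[\bar Y(\omega_1),Y(\omega_2)]_n,\qquad \Lambda_n(\omega_1,\omega_2)=[Y(\omega_1),Y(\omega_2)]_n .$$

By Eq. (17), $|K_n|^2=1+|\Lambda_n|^2$. The ratio $\Lambda_n/K_n$ plays the role of a reflection amplitude.

Let $r_n=a_nY_{n+1}/Y_n$, which has imaginary part $1/(2|Y_n|^2)$. Then

$$K_n=-i\,\bar Y_n(\omega_1)Y_n(\omega_2)\,[r_n(\omega_2)-\bar r_n(\omega_1)] .$$

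Hence $|K_n|=\cosh(d/2)$, where $d$ is the hyperbolic distance between $r_n(\omega_1)$ and $r_n(\omega_2)$ in the upper half plane. The continuous argument $\varphi_n$ of $K_n$ that vanishes at $\omega_2=\omega_1$ is

$$\varphi_n=\arg Y_n\Big|_{\omega_1}^{\omega_2}+\vartheta_n,\qquad |\vartheta_n|<\frac\pi2,\qquad |\sin\vartheta_n|\le\frac{|\Lambda_n|}{|K_n|}.\tag{20}$$

The basic estimate limits the advance of this phase across one site:

$$|\varphi_n-\varphi_{n-1}|\le q_n|K_n|^{-1/4},\qquad q_n=\frac{|\omega_2-\omega_1|}{\ell}\,|Y_n(\omega_1)Y_n(\omega_2)| .\tag{21}$$

To prove it, note that $|K_n-K_{n-1}|=|\Lambda_n-\Lambda_{n-1}|=q_n$ by Eq. (16). Put $\xi=|\varphi_n-\varphi_{n-1}|/2$. The law of cosines gives

$$4|K_nK_{n-1}|\sin^2\xi\le q_n^2,$$

$$4|K_nK_{n-1}|\cos^2\xi=(|K_n|+|K_{n-1}|)^2-q_n^2\ge(|K_n|+|K_{n-1}|)^2-(|\Lambda_n|+|\Lambda_{n-1}|)^2\ge4 .$$

Thus $\cos\xi$ never vanishes, and $\xi<\pi/2$ by continuity in $\omega_2$. Also $\tan\xi\le q_n/2$. Equation (21) follows from $\xi^2\le\int_0^\xi\cos\,\int_0^\xi\sec\le\sin\xi\tan\xi$.

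Let $B_0$ be the smaller block $4\delta\le n/L\le1-4\delta$, and fix $\omega_1\in I$. By Eqs. (11) and (15), there are sites $m,m'\in B$, to the left and to the right of $B_0$, at which $\int|f_n'|^2\le C|f_n(\omega_1)|^2$. This $C$ is uniform over $I$.

If $0<\omega_2-\omega_1\le1/(4C)$, the phase of $f_n$ at these two sites varies by less than $\pi/2$ between $\omega_1$ and $\omega_2$. Equations (19) and (20) then give

$$\varphi_{m'}-\varphi_m=(\omega_2-\omega_1)(\tau_{m'}-\tau_m)/\ell+O(1).$$

Write $Y^{(j)}=Y(\omega_j)$. Summing Eq. (21) over $m<n\le m'$, we find

$$\sum|Y_n^{(1)}Y_n^{(2)}|\,|K_n|^{-1/4}\ge\tau_{m'}-\tau_m-O(\ell).$$

By Eq. (15), each sum $\sum|Y_n^{(j)}|^2$ equals $\tau_{m'}-\tau_m+o(L)$. Subtracting,

$$\sum_{n\in B_0}\Big[\tfrac12\big(|Y_n^{(1)}|-|Y_n^{(2)}|\big)^2+|Y_n^{(1)}Y_n^{(2)}|\big(1-|K_n|^{-1/4}\big)\Big]=o(L).\tag{22}$$

Fix $\omega_*\in I$, and give each site of $B_0$ the weight $\mu_n=|Y_n(\omega_*)|^2/L$. Any $\omega\in I$ is reached from $\omega_*$ in finitely many steps to which Eq. (22) applies. We use the triangle inequality, in $\ell^2$ for $|Y_n|$ and in the hyperbolic plane for $r_n$. It shows that $|Y_n(\omega)/Y_n(\omega_*)|$ and $|K_n(\omega_*,\omega)|$ tend to one outside a set of sites of vanishing weight. By dominated convergence,

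$$\sum_{B_0}\mu_n\epsilon_n\to0,\qquad \epsilon_n=\int_I\min\Big\{1,\ |K_n(\omega_*,\omega)|-1+\Big|\frac{|Y_n(\omega)|}{|Y_n(\omega_*)|}-1\Big|\Big\}d\omega .\tag{23}$$

Set $g=\sqrt J$ and $G_n=g(\omega_*)f_n/f_n(\omega_*)$. Equations (11) and (19) give $\sum\mu_n\int_I|G_n'|^2\le C$. The measures $\sum\mu_n\delta_{(n/L,G_n)}$ on $[4\delta,1-4\delta]\times C(I)$ are therefore tight. Let $\Pi$ be a subsequential limit. By Eq. (15), its $y$ marginal is $s(y)\,dy$.

Every neighborhood of a point $(y,G)$ in the support of $\Pi$ carries a weight bounded away from zero. By Eq. (23), the point is a limit of $(n/L,G_n)$ along sites with $\epsilon_n\to0$. It follows that $|G|=g$. We write $G=ge^{i\chi}$, with $\chi$ continuous and $\chi(\omega_*)=0$.

## V. PHASE SHIFT OF WAVE PACKETS

Take two points $(y_1,ge^{i\chi_1})$ and $(y_2,ge^{i\chi_2})$ in the support of $\Pi$, with $y_1<y_2$. The difference $\chi_2-\chi_1$ is the phase shift acquired between them. We show that it is analytic inside $I$ and that

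$$(\chi_2-\chi_1)'''\ge\frac{[\tau(y_2)-\tau(y_1)]^3}{(y_2-y_1)^2}.\tag{24}$$

We need a lemma on Herglotz functions, that is, analytic functions with nonnegative imaginary part in the upper half plane. Part (a) is a form of the Khinchin–Ostrowski theorem. See Ref. [14] for the standard facts on boundary values.

**Lemma.** *Let $R_L$ be Herglotz functions.*

*(a) If $R_L$ converges in measure on $I$ to a finite function, that function is the boundary value on $I$ of a Herglotz function. If the limit is rational, it is itself Herglotz.*

*(b) If $R_L-p_L\to\Psi$ in measure on $I$, where $p_L$ are real polynomials of degree at most two and $\Psi$ is real and continuous, then $\Psi$ is analytic inside $I$ and $\Psi'''\ge0$.*

*Proof.* For (a), the functions $(R_L-i)/(R_L+i)$ lie in the weak-* compact unit ball of $H^\infty$. Take a limit point and invert the transformation. The rational case follows from boundary uniqueness.

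For (b), use the representation

$$R(z)=c_0+c_1z+\int\frac{1+\xi z}{\xi-z}\,d\nu(\xi),$$

with $c_0$ real, $c_1\ge0$ and $\nu$ a finite positive measure. Since $(1+\xi z)/(\xi-z)=z+(1+z^2)/(\xi-z)$, we can write

$$R_L-p_L=(1+z^2)S_L+A_L+A_L'z,$$

with $S_L$ Herglotz and $A_L,A_L'$ real. Suppose $|A_L|+|A'_L|$ were unbounded. Dividing by it would give Herglotz functions converging in measure to a rational function with a pole at $i$, contrary to (a).

Thus $A_L$ and $A_L'$ converge along a subsequence. By (a), $\Psi=(1+z^2)S+A+A'z$ on $I$, with $S$ Herglotz and with $S$ real and bounded on $I$. For large $C$, the bounded harmonic function $\arg(S+C)$ has zero boundary values on $I$. Hence $S$ continues analytically across the interior of $I$, and its measure $\nu$ vanishes there. Differentiating its representation gives

$$\Psi'''(z)=6c_1+6\int\frac{(1+\xi^2)^2}{(\xi-z)^4}\,d\nu(\xi)\ge0 .\qquad\square$$

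Choose sites $m<m'$ that approach the two given points, with $\epsilon_m,\epsilon_{m'}\to0$. Put $N=m'-m$. For complex $E$, let $v(E)$ solve $Hv=Ev$ and equal $Y(\omega_*)$ on the sites $m'$ and $m'+1$. The inverse transmission amplitude of this segment is

$$D(E)=-i[\bar Y(\omega_*),v(E)]_m .$$

It is a polynomial of degree $N$, and $D(\omega_*/\ell)=1$. For ${\rm Im}\,E\ge0$, Eqs. (16) and (17) give

$$|D(E)|^2\ge j_m(v)=1+2\,{\rm Im}\,E\sum_{m<n\le m'}|v_n|^2\ge1 .$$

All zeros $E_j$ of $D$ therefore lie in the lower half plane. The function

$$k(E)=\pi-\frac1N\sum_{j=1}^N\arg(E-E_j)+\frac iN\ln|D(E)|$$

is analytic for ${\rm Im}\,E\geq0$, with $0<{\rm Re}\,k<\pi$ and ${\rm Im}\,k\ge0$. Consequently $-\cos k$ is a Herglotz function. This is where the nearest neighbor structure fixes the constant: $N$ sites supply only $N$ zeros.

For $E=\omega/\ell$ with $\omega\in I$, expand $v$ in $Y(\omega)$ and $\bar Y(\omega)$ by Eq. (18) at the bond $m'$. The result is

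$$D=K_m\bar K_{m'}(1+\varrho),\qquad |\varrho|=\frac{|\Lambda_m\Lambda_{m'}|}{|K_mK_{m'}|}<1,$$

with all $K$ and $\Lambda$ evaluated at $(\omega_*,\omega)$.

Let $k_*=k(\omega_*/\ell)$, which is real. By continuity in $\omega$,

$$N(k-k_*)=\varphi_{m'}-\varphi_m+i\ln|D|-\arg(1+\varrho).$$

Since $\epsilon_m,\epsilon_{m'}\to0$, the quantities $\ln|D|$, $\varrho$, $\vartheta_m$ and $\vartheta_{m'}$ tend to zero in measure. With $z=\omega-\omega_*$ and $\sigma_L=(\tau_{m'}-\tau_m)/N$, Eqs. (19) and (20) give

$$k-k_*=\frac{\sigma_Lz}\ell+\frac{\Psi_L}N,\qquad \Psi_L\to\chi_2-\chi_1\ \text{in measure}.\tag{25}$$

Here $N/\ell^3\to y_2-y_1$ and $\sigma_L\to\sigma=[\tau(y_2)-\tau(y_1)]/(y_2-y_1)>0$.

We must exclude the possibility that $k_*$ is too close to $0$ or $\pi$. If $\ell k_*$ had a finite limit $\kappa$ along a subsequence, the Herglotz functions $\ell^2(1-\cos k)$ would converge in measure to $(\kappa+\sigma z)^2/2$. This contradicts part (a) of the Lemma. The same argument with $-\ell^2(1+\cos k)$ applies to $\ell(\pi-k_*)$. Hence $\cot k_*=o(\ell)$.

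Now expand the Herglotz function

$$-\frac{N\cos k}{\sin k_*}=N\sin(k-k_*)-N\cot k_*\cos(k-k_*).$$

By Eq. (25), $N\cos(k-k_*)=N-N\sigma_L^2z^2/(2\ell^2)+O(1/\ell)$ in measure. The error remains negligible after multiplication by $\cot k_*$. Expanding the sine to third order, we obtain

$$-\frac{N\cos k}{\sin k_*}-p_L(z)\ \to\ \chi_2-\chi_1-\frac{(y_2-y_1)\sigma^3z^3}6$$

in measure, with $p_L$ a real quadratic polynomial. Part (b) of the Lemma now gives Eq. (24).

The support of $\Pi$ contains points with $y$ in every subinterval. Adding Eq. (24) over finer and finer partitions of $[y_1,y_2]$ yields

$$(\chi_2-\chi_1)'''\ge b(y_2)-b(y_1).\tag{26}$$

The packets of Sec. II satisfy this with equality. Impurities can therefore only add to the third order dispersion.

## VI. MINIMUM WIDTH

It remains to relate the phases to the width. Let $F_n$ be the signal $f_n$ with its time integral restricted to $|t-\tau_n|\le\ell^2$. By Eq. (12), $\sum\sup|f_n-F_n|^2=o(L)$. The functions $g(\omega_*)F_n/f_n(\omega_*)$ thus have the same limit measure $\Pi$ as the $G_n$.

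In the restricted range, $t-\tau_n=(1+o(1))\,s(n/L)\,(x(t)-n)$. Plancherel's theorem and Eq. (10) then give

$$\frac1L\sum_{n\in B_0}\frac{\zeta(n/L)}{s(n/L)}\int_{\mathbb R}|F_n'|^2d\omega\le\lambda+o(1).\tag{27}$$

Let $Z_\delta=\int_{4\delta}^{1-4\delta}\zeta\,dy$, and let $d\hat\Pi=\zeta\,d\Pi/(sZ_\delta)$. This is a probability measure with $y$ marginal $\zeta\,dy/Z_\delta$. Denote the mean and variance of $b$ in it by $\bar b$ and $V_\delta$. By lower semicontinuity, the contribution of $I$ to Eq. (27) is in the limit at least

$$Z_\delta\iint_I|G'|^2\,d\omega\,d\hat\Pi=Z_\delta\int_I\Big(g'^2+g^2\int\chi'^2\,d\hat\Pi\Big)d\omega\ge Z_\delta\int_I(g'^2+h^2g^2)\,d\omega .\tag{28}$$

The last step is the Cauchy–Schwarz inequality, with

$$h=\frac1{\sqrt{V_\delta}}\int(b-\bar b)\chi'\,d\hat\Pi=\frac1{2\sqrt{V_\delta}}\iint[b(y_2)-b(y_1)](\chi_2'-\chi_1')\,d\hat\Pi\,d\hat\Pi .$$

By Eq. (26), $h''\ge\sqrt{V_\delta}$ inside $I$, in the sense of distributions. Consequently there are real numbers $\omega_\pm$ such that

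$$|h|\ge\tfrac12\sqrt{V_\delta}\,|(\omega-\omega_-)(\omega-\omega_+)|\quad\text{inside }I.\tag{29}$$

To see this when $h$ is negative somewhere, let $(\omega_-,\omega_+)$ be the interval on which it is negative. The function $h-\frac12\sqrt{V_\delta}(\omega-\omega_-)(\omega-\omega_+)$ is convex. It is nonpositive on that interval and zero at any endpoint interior to $I$, so it is nonnegative outside. When $h\ge0$, take both $\omega_\pm$ at the point where $h$ approaches its infimum.

After a translation, the right side of Eq. (29) is $\sqrt{V_\delta}\,|\omega^2/2-\alpha|$, so Eq. (5) applies. Fix $\varepsilon>0$. The compact set $\{g\ge\varepsilon\}$ is covered by the interiors of finitely many disjoint compact intervals $I$ on which $J>0$. On each of them $(g-\varepsilon)_+$ vanishes at the ends, and

$$\int_I(g'^2+h^2g^2)\,d\omega\ge\Theta V_\delta^{1/3}\int_I(g-\varepsilon)_+^2\,d\omega .$$

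Summing over these intervals in Eqs. (27) and (28),

$$\lambda\ge Z_\delta\,\Theta V_\delta^{1/3}\int(g-\varepsilon)_+^2\,d\omega .$$

Since $\int g^2=1$, the limits $\varepsilon\to0$, then $\delta\to0$ and $\eta\to0$, prove Eq. (9).

Finally we optimize the weight. For a probability measure $\nu$ on $[0,1]$, let

$$\Gamma(\nu)=\inf_{p\in\mathcal P}\int p(b(y))\,s(y)^{-2}\,d\nu(y).$$

If $\nu$ has density proportional to $\zeta s^2$, then $\Gamma(\nu)=\Theta V^{1/3}/\int\zeta s^2$, and Eq. (9) reads $w_0^2\ge\Gamma(\nu)$. Such measures are weakly dense, and $\Gamma$ is a continuous function of the three moments $\int b^js^{-2}d\nu$, $j=0,1,2$. Thus $w_0^2\ge\sup_\nu\Gamma(\nu)$.

The set $\mathcal P$ is convex. Indeed, for $p=Q\beta^2+2c_1\beta+c_0$ its defining condition is

$$c_0\ge c_1^2/Q+2(\Theta/3)^{3/2}Q^{-1/2},\qquad Q>0,$$

and the right side is convex in $(c_1,Q)$. The probability measures on $[0,1]$ form a compact convex set, and the integral defining $\Gamma$ is linear and continuous in each of $p$ and $\nu$. Sion's minimax theorem [15] therefore allows the supremum and infimum to be exchanged, giving $\sup_\nu\Gamma(\nu)=c(s)$. This is the lower bound in Eq. (6), and the Theorem is proved.

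## VII. CONCLUSIONS

The cubic length scale found in Ref. [1] for a Gaussian in a clean chain is a limit for all nearest neighbor chains. A packet that stays narrow forces the chain to be almost reflectionless at its energies, and such a chain has at least the third order dispersion of a smooth one. Resonant clusters, superlattices and correlated disorder thus cannot improve even the leading constant. For uniform motion the clean chain is optimal, and over all smooth velocity profiles the optimum is approached by the perfect transfer chain.

The restriction to nearest neighbors is essential. The band $E_k=-2\cos k-\frac2{27}\cos3k$ has velocity $\frac{16}9+O(q^4)$ at $k=\pi/2+q$, and carries packets of width $O(L^{1/5})$.

Our result concerns the mean square width during the journey, for a velocity profile that is fixed as $L\to\infty$. We have not treated trajectories that are irregular on scales much shorter than $L$, or widths defined by a fixed fraction of the probability. Whether the same law holds in those settings remains open.
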